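\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\DA}{\mathsf{DA}}
\newcommand{\TTC}{\mathsf{TTC}}
\newcommand{\Rej}{\mathsf{Rej}}
\newcommand{\Frag}{\mathsf{Frag}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\defect}{\mathsf{defect}}
\newcommand{\best}{\mathsf{top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\qmin}{q_{\min}}

\title{Fast-Forwarding Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When institutions' priorities are public, the outcome of Deferred Acceptance ($\DA$) can be verified with a few bits per applicant. Gonczarowski and Thomas asked how much communication is needed to \emph{compute} it. With $N$ applicants and $m$ institutions, the trivial protocol collects all preference lists and uses $\Ot(Nm)$ bits. We give three protocols that improve on it. All of them allow arbitrary preferences and priorities.
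\begin{enumerate}[label=(\arabic*)]
\item In every market, a deterministic protocol with $\Ot(N/\varepsilon^3)$ bits finds a matching that is exactly stable after an $\varepsilon$ fraction of the seats are added or removed.
\item In every market, a zero-error protocol computes the exact $\DA$ outcome with $\Ot(N/\varepsilon^2+F_\varepsilon)$ expected bits. Here $F_\varepsilon$ is the expected number of rejections of $\DA$ that disappear when each applicant is dropped with probability $\varepsilon$.
\item If applicants participate at random, at a rate that is uncertain by any constant amount, a deterministic protocol computes the exact $\DA$ outcome with $\Ot(n^{5/3})$ expected bits when $N=m=n$. When all capacities are $\Omega(N/m)$, the cost is $\Ot(N+mN^{2/3})$, which is optimal up to logarithmic factors for $N\ge m^3$.
\end{enumerate}
The protocols perform a binary search on all admission cutoffs at once, guided by calibrated forecasts of demand. The worst-case complexity of computing the exact outcome is not determined here.
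\end{abstract}

\section{Introduction}

A school district that runs Deferred Acceptance \cite{GS62} (henceforth $\DA$, with applicants proposing) can explain the result very briefly. It posts one cutoff per school, and each student attends her favorite school among those whose cutoff she clears \cite{AL16}. Finding the cutoffs seems to take much more. $\DA$ raises them one rejection at a time, and by the end a typical student may have revealed most of her ranking. Is all of this information needed?

If both sides' rankings are private, it is: a market with $n$ participants per side requires $\Omega(n^2)$ bits of communication \cite{Segal07,GNOR19}. In school choice, however, priorities are usually set by public policy. Gonczarowski and Thomas \cite{GT24} showed that with public priorities, the outcome of $\DA$ can be verified with $\Ot(1)$ bits per applicant. They observed that Top Trading Cycles can even be computed at this cost, and they left the deterministic communication complexity of $\DA$ open. We know of no previous protocol that improves polynomially on collecting all lists without an assumption on the form of the rankings.

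We consider $N$ applicants and $m\le N$ institutions with public priorities, and ask three questions:
\begin{enumerate}[label=(\arabic*)]
\itemsep0em
\item Near-Stability Question: What does a stable matching cost if a few seats may be adjusted?
\item Fast-Forwarding Question: Which steps of $\DA$ can be skipped without changing its outcome?
\item Smoothed Question: What does the exact outcome cost when turnout is slightly uncertain?
\end{enumerate}

\paragraph{Near-Stability Question (Section~\ref{sec:near}).}
We first keep the definition of stability intact and allow a little flexibility in the capacities.

\begin{theorem}[Informal; see Theorem~\ref{thm:near}]
In every market, a deterministic protocol with $\Ot(N/\varepsilon^3)$ bits finds a matching that is stable after at most an $\varepsilon$ fraction of the seats are added or removed.
\end{theorem}

In a one-to-one market, this gives a matching with no blocking pair at all once $\varepsilon n$ participants are removed. The protocol maintains an interval of possible cutoffs for each institution. Splitting every interval creates $2^m$ sub-boxes. We show how to choose the split so that the all-lower and the all-upper sub-box \emph{both} contain a nearly market-clearing vector. The protocol continues in the smaller one.

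\paragraph{Fast-Forwarding Question (Section~\ref{sec:exact}).}
A nearly stable matching can be very far from the outcome of $\DA$, since one displaced applicant can start a rejection chain of length $\Omega(n^2)$. Our main technical result nevertheless obtains the exact outcome. Let $\Frag_\varepsilon$ be the expected number of rejections that disappear when each applicant is dropped independently with probability $\varepsilon$. Beyond a near-linear overhead, these fragile rejections are the only ones that must be paid for.

\begin{theorem}[Informal; see Theorem~\ref{thm:exact}]
One zero-error protocol computes the outcome of $\DA$ in every market, and its expected cost is $\Ot(N/\varepsilon^2+\Frag_\varepsilon)$ for every $\varepsilon\le1/2$ simultaneously.
\end{theorem}

The proof has two parts. First, we find cutoffs that lie, at every institution, between those of $\DA$ and those of a fractional market with slightly inflated capacities. Second, we show that inflating capacities eliminates essentially only fragile rejections. The second part holds even when every institution has a single seat, so that demand does not concentrate around its mean.

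\paragraph{Smoothed Question (Section~\ref{sec:smooth}).}
Let an adversary choose all preferences, priorities and capacities. A turnout rate $p$ is then drawn from a short interval, say $[0.99,1]$, and each applicant participates with probability $p$. This noise does not make $\DA$ itself fast. For example, if $n$ applicants all list the same $n/4$ single-seat institutions, $\DA$ still makes $\Omega(n^2)$ proposals. However, no market is fragile at most turnout rates.

\begin{theorem}[Informal; see Theorem~\ref{thm:smooth}]
There is a deterministic protocol that always computes the outcome of $\DA$, and whose expected cost under random turnout is $\Ot(n^{5/3})$ when $N=m=n$. If all capacities are $\Omega(N/m)$, its expected cost is $\Ot(N+mN^{2/3})$.
\end{theorem}

\paragraph{Discussion.}
Table~\ref{tab:results} summarizes the bounds. In the large markets emphasized by \cite{GT24}, with $N\ge m^3$ and capacities $\Omega(N/m)$, the smoothed cost of computing $\DA$ matches the cost of verifying it. We do not settle the question of \cite{GT24} in its worst-case form. Our results do restrict what a market requiring nearly quadratic communication from zero-error protocols could look like: nearly quadratically many of its rejections must vanish when a polynomially small random fraction of the applicants stays home. We do not claim that the exponent $5/3$, or the dependence on $\varepsilon$, is optimal.

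\begin{table}[ht]
\caption{Bits of communication with public priorities.}
\label{tab:results}
\centering
\begin{tabular}{lcc}
\toprule
& $N=m=n$ & Capacities $\Omega(N/m)$\\
\midrule
Collecting all lists & $\Ot(n^2)$ & $\Ot(Nm)$\\
Verifying $\DA$ \cite{GT24} & $\Ot(n)$ & $\Ot(N)$\\
Nearly stable matching, worst case (Theorem~\ref{thm:near}) & $\Ot(n/\varepsilon^3)$ & $\Ot(N/\varepsilon^3)$\\
Exact $\DA$, random turnout (Theorem~\ref{thm:smooth}) & $\Ot(n^{5/3})$ & $\Ot(N+mN^{2/3})$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Paper Organization.}
Section~\ref{sec:prelims} introduces fractional cutoffs, and Section~\ref{sec:calib} develops the forecasting tool. Section~\ref{sec:near} treats near-stability and is independent of what follows it. Sections~\ref{sec:exact} and~\ref{sec:smooth} treat the exact outcome.

\subsection{Related work}

The model and the motivating question come from \cite{GT24}. The lower bounds of \cite{Segal07,GNOR19} rely on private rankings on both sides. Ashlagi, Braverman, Kanoria and Shi \cite{ABKS20} reach a stable matching with little communication when one side's preferences follow an additively separable random utility model. Our only random element is who participates. Gutin et al.\ \cite{GKNVY24} speed up $\DA$ by skipping proposals that the current tentative matching already rules out. We skip proposals without simulating the run that would rule them out.

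Distributed algorithms find matchings with few blocking pairs in few rounds \cite{FKPS10,OR15,CC26}. On dense markets, the fast algorithms of \cite{OR15,CC26} allow $\varepsilon n^2$ blocking pairs, so every participant may belong to many of them. They may also send messages along all $n^2$ edges. Restoring exact stability by adjusting capacities follows Nguyen and Vohra \cite{NV18}, who study markets with couples. Maximum-cardinality matching has near-linear protocols based on auctions and cutting planes \cite{DNO14,BBEMN22}. Those rely on a convex objective, whereas we use only the substitutes property of demand.

Our cutoffs are those of \cite{AL16}, and our fractional matchings are stable allocations in the sense of \cite{BB02}. The forecasting rule of Lemma~\ref{lem:forecast} combines known ideas: calibration \cite{FV98}, its deterministic variant for continuous tests \cite{KF08}, root-finding as in defensive forecasting \cite{VTS05}, and the multiplicative update of \cite{CMS07}. Lemma~\ref{lem:verify} uses the classical improvement-cycle test \cite{GI89,EE08}, which also underlies the verifier of \cite{GT24}. Smoothed analysis is due to \cite{ST04}, and our derandomization adapts Newman's argument \cite{New91}.

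\section{Preliminaries}
\label{sec:prelims}

There are $N\ge2$ applicants $\A$ and $m\le N$ institutions $\I$. Institution $h$ has a capacity $q_h\in\{1,\dots,N\}$ and a priority order, given by a bijection $s_h:\A\to\{1,\dots,N\}$; higher scores are better. We write $\qmin=\min_hq_h$ and $Q=\sum_hq_h$. For a vector $v$ indexed by $\I$ and a set $S\subseteq\I$, we write $v(S)=\sum_{h\in S}v_h$.

Each applicant $d$ privately holds a strict, possibly partial, preference list $\succ_d$, and $P$ denotes the profile of lists. Capacities and priorities are public. Applicants write on a shared blackboard, whose contents must determine the output, and the cost is the number of bits written. Randomized protocols use public coins. The notation $\Ot$ hides factors polylogarithmic in $N$.

We use the following classical facts \cite{GS62,Roth86,GI89}. The set $\Rej(P)$ of pairs $(d,h)$ such that $h$ rejects $d$ in $\DA$ does not depend on the order of proposals. Every applicant weakly prefers the outcome $\mu^*$ to every other stable matching. All stable matchings match the same applicants and fill the same number of seats at each institution (the rural hospitals theorem). Finally, removing applicants can only shrink $\Rej(P)$, since the removed applicants could have been scheduled to propose last.

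\paragraph{Fractional cutoffs.}
A \emph{cutoff vector} is a point $c\in[0,N]^\I$. It gives applicant $d$ the \emph{allowance}
\[
r_{dh}(c)=\min\{1,\max\{0,s_h(d)-c_h\}\}
\]
at institution $h$. She goes down her list and takes as much of each institution as her allowance permits, until she holds one unit in total. Her \emph{demand} $x_{dh}(c)$ is the amount of $h$ that she takes. The \emph{load} of $h$ is $Z_h(c)=\sum_dx_{dh}(c)$. For integer $c$, each applicant simply takes her favorite institution with $s_h(d)>c_h$.

Call $d$ \emph{marginal} at $h$ if $0<r_{dh}(c)<1$. Each institution has at most one marginal applicant. An applicant announces her demand by listing, in order, the institutions of which she takes a positive amount. The amounts then follow from public data. She is marginal at all of these institutions except possibly the last, so announcements cost $O(\log N)$ bits on average over the applicants.

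\begin{lemma}
\label{lem:subs}
Fix an applicant $d$ and cutoff vectors $c,c'$.
\begin{enumerate}[label=(\alph*)]
\itemsep0em
\item If $c\le c'$ on $S$ and $c\ge c'$ off $S$, then $\sum_{h\in S}x_{dh}(c)\ge\sum_{h\in S}x_{dh}(c')$.
\item $\sum_h|x_{dh}(c)-x_{dh}(c')|\le2\sum_h|r_{dh}(c)-r_{dh}(c')|$. Summed over $d$, the right side equals $2\|c-c'\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The total that $d$ takes from her first $k$ choices is the minimum of $1$ and the sum of their allowances. Suppose one allowance $r_{dg}$ falls by $\tau$. Then $x_{dg}$ falls by some $a\in[0,\tau]$, and her other demands weakly rise, by at most $a$ in total. Both parts follow by changing one cutoff at a time.
\end{proof}

\begin{definition}
Fix a box $[\ell,u]\subseteq[0,N]^\I$ and positive \emph{targets} $b=(b_h)_h$. A vector $e\in[\ell,u]$ is an \emph{equilibrium} of the box if $Z_h(e)>b_h$ implies $e_h=u_h$, and $Z_h(e)<b_h$ implies $e_h=\ell_h$.
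\end{definition}

\begin{lemma}
\label{lem:eq}
The set of $c\in[\ell,u]$ such that $Z_h(c)\le b_h$ whenever $c_h<u_h$ has a least element $\Eq_b(\ell,u)$. This element is an equilibrium, and it is nondecreasing in $u$.
\end{lemma}
\begin{proof}
The set is compact and contains $u$. By Lemma~\ref{lem:subs}(a) with $S=\{h\}$, it is closed under coordinatewise minimum $\wedge$. So it has a least element $e$. If $Z_h(e)<b_h$ and $e_h>\ell_h$, we could lower $e_h$ slightly and stay in the set. Finally, if $\ell\le u'\le u$, then $e\wedge u'$ belongs to the set defined by $u'$.
\end{proof}

Let $c^*_h$ be the highest score that $h$ rejects in $\DA$, or $0$ if it rejects nobody. The demands at $c^*$ form the matching $\mu^*$, so $Z(c^*)\le q$. Any lower bound on $c^*$ is a safe starting point for $\DA$:

\begin{lemma}
\label{lem:skip}
Let $\ell\le c^*$, and run $\DA$ with every pair satisfying $s_h(d)\le\ell_h$ deleted. The outcome is $\mu^*$, and the number of proposals is at most $N+|\{(d,h)\in\Rej(P):s_h(d)>\ell_h\}|$.
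\end{lemma}
\begin{proof}
The matching $\mu^*$ survives the deletions and remains stable, so applicants weakly prefer the new outcome $\mu$ to it. An institution that loses a pair has $c_h^*\ge1$, so it is full in $\mu^*$, and hence in $\mu$. Its matches in $\mu$ outrank all its deleted applicants. Thus $\mu$ is stable in the original market, and $\mu=\mu^*$. Each applicant proposes to the undeleted institutions on her list, down to her match.
\end{proof}

\section{Calibrated Cutoffs}
\label{sec:calib}

Excess demand at one institution does not show that its cutoff is too low, because the other cutoffs may be too high. Lemma~\ref{lem:subs}(a) gives a statement in aggregate: the \emph{set} of institutions whose cutoffs are too low is overdemanded. We do not know this set. We therefore ask each institution to balance supply and demand on average, separately below and above every possible threshold.

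Throughout, $\delta\in[N^{-O(1)},1/8]$ is an accuracy parameter, and the \emph{grid} consists of the multiples of $\gamma=1/\lceil8m/\delta\rceil$. Consider an interval $[\ell,u]\subseteq[0,N]$ with endpoints on the grid. Its \emph{tests} are the following functions of a grid point $c$, where $g$ ranges over the grid:
\[
\mathbf 1[c\le g]\quad(\ell\le g<u),\qquad\qquad -\mathbf 1[c\ge g]\quad(\ell<g\le u).
\]
We extend each test $\varphi$ to $[\ell,u]$ by linear interpolation. Equivalently, $\varphi(c)=\E[\varphi(\hat c)]$, where $\hat c$ is the unbiased random rounding of $c$ to an adjacent grid point. Let $\Lambda=\ln(2N/\gamma)=O(\log N)$.

\begin{lemma}
\label{lem:forecast}
Fix $\eta\in(0,1/4]$ and $\beta\in[0,2]$. Suppose that in each step $t$ we post $c^t\in[\ell,u]$ and then see an arbitrary $a_t\in[0,1]$. There is a deterministic rule such that, for every $T$ and every test $\varphi$,
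\[
\sum_{t\le T}\varphi(c^t)(a_t-\beta)\le 2\Lambda/\eta+4\eta\beta T.
\]
\end{lemma}
\begin{proof}
Before step $t$, give $\varphi$ the weight $w_\varphi=\prod_{i<t}\bigl(1+\eta\varphi(c^i)(a_i-\beta)\bigr)>0$. The continuous function $\sum_\varphi w_\varphi\varphi$ is nonnegative at $\ell$ and nonpositive at $u$. Post one of its roots. The total weight then never changes, so every weight stays at most $e^\Lambda$.

Fix $\varphi$, and let $D$ be the sum to be bounded. Put $A=\sum_t|\varphi(c^t)|a_t$ and $B=\sum_t|\varphi(c^t)|\beta\le\beta T$, so that $D=\pm(A-B)$. We have $\ln(1+v)\ge v-v^2$ for $|v|\le1/2$, and $(a_t-\beta)^2\le a_t+2\beta$. Hence $D\le\Lambda/\eta+\eta(A+2B)$. If $D\ge0$, then $A\le B+D$, and rearranging gives the claim.
\end{proof}

Everyone can compute the posted cutoffs from the blackboard, so posting them costs nothing.

\begin{definition}
A distribution over the grid vectors of a box $[\ell,u]$ is \emph{$\delta$-calibrated} for targets $b$ if $\E\bigl[\varphi(c_h)(Z_h(c)-b_h)\bigr]\le\delta q_h$ for every institution $h$ and every test $\varphi$ of $[\ell_h,u_h]$.
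\end{definition}

\begin{lemma}
\label{lem:sample}
Fix a box with corners on the grid and targets $q\le b\le2q$. A protocol with expected cost $\Ot(N/(\qmin\delta^2))$ outputs a distribution that is $\delta$-calibrated with probability at least $1-N^{-10}$.
\end{lemma}
\begin{proof}
Each institution runs the rule of Lemma~\ref{lem:forecast} with $\beta=b_h/N$. In each of $T$ steps, a uniformly random applicant $d_t$ announces her demand at the posted vector $c^t$, and institution $h$ uses $a_t=x_{d_th}(c^t)$. Given the past, $a_t$ has mean $Z_h(c^t)/N$.

Fix $h$ and $\varphi$. Define $A$ and $B$ as in the previous proof, and let $\bar A=\sum_t|\varphi(c^t_h)|Z_h(c^t)/N$. As functions of time, $\exp(\eta A-(e^\eta-1)\bar A)$ and $\exp(-\eta A+(1-e^{-\eta})\bar A)$ are supermartingales. So, except with probability $2e^{-\Lambda'}$,
\[
(1-\eta)\bar A-\Lambda'/\eta\ \le\ A\ \le\ (1+\eta)\bar A+\Lambda'/\eta.
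\]
Take $\Lambda'=\Lambda+12\ln N$ and a union bound over $h$ and $\varphi$. Lemma~\ref{lem:forecast} bounds $A-B$ for nonnegative tests and $B-A$ for nonpositive ones. With the display, it bounds $\bar A-B$ or $B-\bar A$, respectively, by $O(\Lambda'/\eta+\eta\beta T)$. Multiplying by $N/T$ gives
\[
\frac1T\sum_t\varphi(c_h^t)\bigl(Z_h(c^t)-b_h\bigr)\le O\Bigl(\frac{N\Lambda'}{\eta T}+\eta q_h\Bigr).
\]
This is at most $\delta q_h/2$ if $\eta$ is a small constant times $\delta$ and $T=\lceil N\Lambda'/(\eta^2\qmin)\rceil$. Output the distribution obtained by choosing $t$ uniformly and rounding each coordinate of $c^t$. By Lemma~\ref{lem:subs}(b), rounding changes each load by at most $2\gamma m\le\delta/4$.
\end{proof}

A \emph{median} of such a distribution is a grid vector $z$ with $\Pr[c_h\le z_h]\ge1/2$ and $\Pr[c_h\ge z_h]\ge1/2$ for all $h$. The error in the next lemma scales with $q(R)$, not with the size of the market. This is what will let us eliminate errors entirely.

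\begin{lemma}
\label{lem:median}
Let $z$ be a median of a $\delta$-calibrated distribution on $[\ell,u]$, and let $y$ be a cutoff vector.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $y\le u$, that $R\supseteq\{h:y_h>\ell_h\}$, and that $Z(y)\ge b$ on $R$. Then
\[\sum_{h\in R:\ z_h\le y_h,\ z_h<u_h}\bigl(Z_h(y)-b_h\bigr)\le2\delta\,q(R).\]
\item Suppose that $y\ge\ell$, that $R\supseteq\{h:y_h<u_h\}$, and that $Z(y)\le b$ on $R$. Then
\[\sum_{h\in R:\ z_h\ge y_h,\ z_h>\ell_h}\bigl(b_h-Z_h(y)\bigr)\le2\delta\,q(R).\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), draw $c$ and let $S=\{h\in R:c_h\le y_h,\ c_h<u_h\}$. Then $c\le y$ on $S$ and $c\ge y$ off $S$. By Lemma~\ref{lem:subs}(a),
\[\sum_{h\in S}\bigl(Z_h(y)-b_h\bigr)\le\sum_{h\in S}\bigl(Z_h(c)-b_h\bigr).\]
For $h\in R$, the indicator of $h\in S$ is a test or is identically zero. So the right side has expectation at most $\delta q(R)$. All terms on the left are nonnegative, and each $h$ in the claimed sum lies in $S$ with probability at least $1/2$. Part (b) is symmetric, with $S=\{h\in R:c_h\ge y_h,\ c_h>\ell_h\}$.
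\end{proof}

\section{Near-Stability in the Worst Case}
\label{sec:near}

We now answer the Near-Stability Question.

\begin{theorem}
\label{thm:near}
For every $\varepsilon\in(0,1]$, a deterministic protocol with cost $\Ot(N/\varepsilon^3)$ outputs nonnegative integer capacities $q'$ with $\|q'-q\|_1\le\varepsilon Q$, and a matching that is stable under $q'$.
\end{theorem}

In a one-to-one market, remove every institution with $q'_h=0$, and all but one of the applicants at each overfilled institution. This removes at most $\varepsilon m$ participants and leaves a stable matching of the rest.

In this section the targets are $b=q$. The \emph{defect} of $c$ in a box $[\ell,u]$ measures how far it is from being an equilibrium:
\[
\defect(c)=\sum_{h:\,c_h<u_h}\bigl(Z_h(c)-q_h\bigr)^++\sum_{h:\,c_h>\ell_h}\bigl(q_h-Z_h(c)\bigr)^+.
\]

\paragraph{Building up to our protocol.}
A deterministic protocol cannot sample, so it must poll everyone. One underpriced institution could then attract all applicants and leave the others with no information. We prevent this by closing an institution temporarily when it becomes too crowded.

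\begin{lemma}
\label{lem:split}
Let $[\ell,u]$ be a box with integer corners. A deterministic protocol with cost $\Ot(N/\delta^3)$ finds $z\in[\ell,u]$ such that every equilibrium of $[\ell,\lceil z\rceil]$, and every equilibrium of $[\lfloor z\rfloor,u]$, has defect at most $16\delta Q$ in $[\ell,u]$.
\end{lemma}
\begin{proof}
Let $K=\lceil1/\delta\rceil$. In round $t$, the institutions post $c^t$, and all applicants announce their demands one after another. Once the amount taken at $h$ reaches $Kq_h$, it \emph{closes}: its cutoff becomes $u_h$ for the rest of the round. Let $L_h\le(K+1)q_h$ be the amount taken by the applicants who found $h$ open. A round costs $O(N\log N)$ bits.

Institution $h$ uses Lemma~\ref{lem:forecast} with $a_t=L_h/((K+1)q_h)$, $\beta=1/(K+1)$ and $\eta=\delta/8$. After $T=\Ot(\delta^{-3})$ rounds, choose a round uniformly and round its posted vector to a grid vector $c$. For every $h$ and every test,
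\begin{equation}
\label{eq:cal}
\E\bigl[\varphi(c_h)(L_h-q_h)\bigr]\le\delta q_h.
\end{equation}
The protocol outputs a median $z$ of the distribution of $c$, which it computes without randomness.

Let $C$ be the set of institutions that close in the chosen round and have $c_h<u_h$. Applying \eqref{eq:cal} to the test $\mathbf 1[c_h<u_h]$ gives $\Pr[h\in C]\le2/K\le2\delta$. Let $c^d$ equal $u$ at the institutions that $d$ found closed, and $c$ elsewhere. By Lemma~\ref{lem:subs}(b), the demands $x_{dh}(c^d)$ differ from the announced ones by at most $2\gamma m\le\delta Q$ in total.

\emph{The lower box.} Let $e$ be an equilibrium of $[\ell,\lceil z\rceil]$, and let
\[S=\{h:Z_h(e)\ge q_h,\ c_h\le e_h,\ c_h<u_h\}.\]
Off $S$ we have $c\ge e$, since $Z_h(e)<q_h$ implies $e_h=\ell_h$. Let $S_d\supseteq S\setminus C$ be the members of $S$ that $d$ found open. Then $c^d\le e$ on $S_d$ and $c^d\ge e$ elsewhere. Applying Lemma~\ref{lem:subs}(a) to $S_d$ and summing over $d$ gives $L(S)+\delta Q\ge\sum_{h\in S\setminus C}Z_h(e)$. Hence
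\[
\sum_{h\in S\setminus C}\bigl(Z_h(e)-q_h\bigr)\le L(S)-q(S)+q(C)+\delta Q.
\]
The right side has expectation at most $4\delta Q$, and the terms on the left are nonnegative. An institution contributes to the defect of $e$ only if $Z_h(e)>q_h$ and $e_h=\lceil z_h\rceil<u_h$. It then lies in $S\setminus C$ with probability at least $1/2-2\delta\ge1/4$. So the defect is at most $16\delta Q$.

\emph{The upper box.} Let $e$ be an equilibrium of $[\lfloor z\rfloor,u]$, and now let
\[S=\{h:Z_h(e)\le q_h,\ c_h\ge e_h,\ c_h>\ell_h\}.\]
Off $S$ we have $c\le e$. Let $S_d$ consist of $S$ and every $h\notin S$ with $e_h<u_h$ that $d$ found closed. Each of these added institutions lies in $C$ and has $Z_h(e)\le q_h$. Now $c^d\ge e$ on $S_d$ and $c^d\le e$ elsewhere. Lemma~\ref{lem:subs}(a) gives $L(S)-\delta Q\le\sum_{h\in S}Z_h(e)+q(C)$, that is,
\[
\sum_{h\in S}\bigl(q_h-Z_h(e)\bigr)\le q(S)-L(S)+q(C)+\delta Q.
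\]
Again the right side has expectation at most $4\delta Q$. An institution contributes to the defect only if $Z_h(e)<q_h$ and $e_h=\lfloor z_h\rfloor>\ell_h$. It then lies in $S$ with probability at least $1/2$.
\end{proof}

The next lemma ensures that the errors of successive splits merely add up.

\begin{lemma}
\label{lem:defect}
If $e$ is an equilibrium of a box and $c$ lies in that box, then $\|Z(c)-Z(e)\|_1\le2\,\defect(c)$.
\end{lemma}
\begin{proof}
Let $\Delta=Z(c)-Z(e)$. Let $S$ consist of every $h$ with $c_h>e_h$, and every $h$ with $c_h=e_h$ and $\Delta_h>0$. Lemma~\ref{lem:subs}(a) gives $\Delta(S)\le0$, so $\sum_{h\in S}|\Delta_h|\le2\sum_{h\in S}(-\Delta_h)^+$. If $h\in S$ and $\Delta_h<0$, then $\ell_h\le e_h<c_h\le u_h$. Thus $Z_h(e)\le q_h$, and $-\Delta_h\le q_h-Z_h(c)$, which is the contribution of $h$ to the defect. The complement of $S$ is handled symmetrically.
\end{proof}

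\begin{proof}[Proof of Theorem~\ref{thm:near}]
We may assume $\varepsilon\ge1/N$, since otherwise we can afford to collect all lists. Let $k=\lceil\log_2N\rceil$ and $\delta=\varepsilon/(48k)$. Start from $B_0=[0,N]^\I$. Apply Lemma~\ref{lem:split} to $B_i$, and let $B_{i+1}$ be the sub-box with the smaller width $\sum_h(u_h-\ell_h)$. A width $w$ becomes at most $(w+m)/2$, so $B_k$ has width at most $2m$.

Now everyone announces her demand at the lower corner of $B_k$. While some $h$ has load above $q_h$ and a cutoff below its upper bound, raise that cutoff by one and let the displaced applicant, if any, announce her new demand. The load of a raised institution never falls below its capacity. So after at most $2m$ steps we reach an integer equilibrium $e^k$ of $B_k$.

Output the demands at $e^k$. Set $q'_h=Z_h(e^k)$ if $e^k_h>0$ or $Z_h(e^k)>q_h$, and $q'_h=q_h$ otherwise. If $d$ prefers $h$ to her match, she misses its cutoff, so $h$ is full under $q'$ with applicants who outrank her. The matching is therefore stable.

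For $i<k$, let $e^i$ be any equilibrium of $B_i$, and let $D_i\le16\delta Q$ be the defect of $e^{i+1}$ in $B_i$. Put $V_h=\sum_{i<k}|Z_h(e^{i+1})-Z_h(e^i)|$. Lemma~\ref{lem:defect} gives $\sum_hV_h\le2\sum_iD_i$. A cutoff of $N$ admits nobody, so $Z(e^0)\le q$, and thus $q'_h-q_h\le V_h$. If $q'_h<q_h$, take the least $i\ge0$ with $e_h^{i+1}>0$. The lower bound of $h$ in $B_i$ is then $0$, so $(q_h-Z_h(e^{i+1}))^+$ is counted in $D_i$, and $q_h-q'_h$ exceeds this amount by at most $V_h$. Altogether, $\|q'-q\|_1\le3\sum_iD_i\le\varepsilon Q$.
\end{proof}

\section{Fast-Forwarding to the Exact Outcome}
\label{sec:exact}

We next turn to the Fast-Forwarding Question. Let $P^{(p)}$ be the random profile in which each applicant independently keeps her list with probability $p$, and otherwise has an empty list.

\begin{definition}
The \emph{$\varepsilon$-fragility} of $P$ is $\Frag_\varepsilon(P)=|\Rej(P)|-\E|\Rej(P^{(1-\varepsilon)})|$. It is nondecreasing in $\varepsilon$.
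\end{definition}

\begin{theorem}
\label{thm:exact}
There is a randomized protocol that always outputs the outcome of $\DA$, and whose expected cost on every profile $P$ is
\[
\Ot\Bigl(\min_{0<\varepsilon\le1/2}\Bigl\{N+\frac{N}{\qmin\varepsilon^2}+\Frag_\varepsilon(P)\Bigr\}\Bigr).
\]
\end{theorem}

Our benchmark is the market with capacities inflated by a factor $1+\lambda$. Let $y^\lambda$ be the vector $\Eq_{(1+\lambda)q}$ for the box $[0,N]^\I$. It is the least cutoff vector with $Z\le(1+\lambda)q$, and $Z_h(y^\lambda)=(1+\lambda)q_h$ whenever $y_h^\lambda>0$.

\subsection{Sandwiching the Cutoffs}

\paragraph{The need for new ideas.}
Lemma~\ref{lem:skip} requires a vector that is below $c^*$ at \emph{every} institution, so small average error is not enough. We aim at loads halfway between $q$ and $(1+\lambda)q$, which leaves a margin on both sides. An inner loop uses one margin to repeatedly halve the total capacity of the institutions that are too high. An outer loop uses the other to do the same for those that are too low.

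\begin{proposition}
\label{prop:sandwich}
For $\lambda\in[N^{-O(1)},1]$, a protocol with expected cost $\Ot(N/(\qmin\lambda^2))$ outputs a vector $\ell$ that satisfies $y^\lambda\le\ell\le c^*$ with probability at least $1-N^{-2}$.
\end{proposition}
\begin{proof}
Let $b=(1+\lambda/2)q$, $J=\lfloor\log_2Q\rfloor+1$ and $\delta=\lambda/(8J)$. Start with $\ell=0$, and repeat the following \emph{phase} $J$ times:
\begin{enumerate}[label=(\arabic*)]
\itemsep0em
\item Set $u^0=(N,\dots,N)$.
\item For $i=1,\dots,J$, run Lemma~\ref{lem:sample} on $[\ell,u^{i-1}]$ with targets $b$, and let $u^i$ be a median of its output.
\item Replace $\ell$ by $u^J$.
\end{enumerate}
With probability at least $1-N^{-2}$, all $J^2$ distributions are calibrated. Assume this from now on.

\emph{The vector $\ell$ stays below $c^*$.} Suppose $\ell\le c^*$ when a phase begins, and let $H_i=\{h:u_h^i>c_h^*\}$. Apply Lemma~\ref{lem:median}(b) to step $i$, with $y=c^*$ and $R=H_{i-1}$. Every $h\in H_i$ appears in the sum and contributes at least $\lambda q_h/2$. Hence $q(H_i)\le(4\delta/\lambda)\,q(H_{i-1})\le q(H_{i-1})/2$. It follows that $q(H_J)<1$, so $H_J$ is empty and $u^J\le c^*$.

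\emph{The vector $\ell$ rises above $y^\lambda$.} Let $R=\{h:\ell_h<y_h^\lambda\}$ when a phase begins. It suffices to show that the phase at least halves $q(R)$. Let $\bar y$ be the coordinatewise maximum of $y^\lambda$ and $\ell$. For $h\in R$, Lemma~\ref{lem:subs}(a) gives $Z_h(\bar y)\ge Z_h(y^\lambda)=(1+\lambda)q_h$.

For the analysis, define $e^i=\Eq_b(\ell,u^i\wedge\bar y)$. By Lemma~\ref{lem:eq}, $e^1\ge\dots\ge e^J$. The set $\{h\in R:Z_h(e^i)\ge b_h\}$ contains every $h$ with $e_h^i>\ell_h$. Applying Lemma~\ref{lem:median}(a) to step $i$, with this set and with $y=e^i$, yields
\begin{equation}
\label{eq:caps}
\sum_{h\in R:\ e^i_h=u^i_h<u^{i-1}_h}\bigl(Z_h(e^i)-b_h\bigr)^+\le2\delta\,q(R).
\end{equation}
Let $D=\{h:e_h^J<\bar y_h\}\subseteq R$. Since $e^J=\bar y$ off $D$, Lemma~\ref{lem:subs}(a) gives
\begin{equation}
\label{eq:margin}
\frac\lambda2\,q(D)\le\sum_{h\in D}\bigl(Z_h(\bar y)-b_h\bigr)\le\sum_{h\in D}\bigl(Z_h(e^J)-b_h\bigr).
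\end{equation}
Consider $h\in D$ with $Z_h(e^J)>b_h$. As $e^J$ is an equilibrium, $e_h^J=u_h^J<N$. Let $i\ge1$ be the first step with $u_h^i=u_h^J$. Then $e_h^J\le e_h^i\le u_h^i$ forces $e_h^J=e_h^i=u_h^i<u_h^{i-1}$. Since $e^J\le e^i$, we also have $Z_h(e^J)\le Z_h(e^i)$.

Thus each positive term on the right of \eqref{eq:margin} is at most the term of $h$ in \eqref{eq:caps} for some $i$. Therefore $(\lambda/2)q(D)\le2\delta J\,q(R)$, that is, $q(D)\le q(R)/2$. Finally, $u^J\ge e^J$, so the set $R$ of the next phase is contained in $D$.
\end{proof}

\subsection{Inflated Capacities and Absent Applicants}

We now show that dropping applicants at random lowers the cutoffs at least as much as inflating the capacities does, up to a logarithmic factor in the rate.

\paragraph{Building up to our proof.}
An inflated seat absorbs only $\lambda$ extra units. So, informally, inflation stops a rejection chain only if the chain depends on about $1/\lambda$ different applicants. With high probability, one of them is absent. To make this precise, we arrange the dependencies in a forest.

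\begin{proposition}
\label{prop:robust}
Let $\varepsilon\in[1/N,1/2]$, $\kappa=12\ln N$ and $\lambda=\varepsilon/(2\kappa)$. With probability at least $1-2N^{-2}$, every $(d,h)\in\Rej(P^{(1-\varepsilon)})$ has $s_h(d)<y_h^\lambda+1$, where $y^\lambda$ is defined from $P$.
\end{proposition}
\begin{proof}
All allowances and demands in this proof refer to $P$ and $y^\lambda$. Let $f(d)$ be the first institution on $d$'s list where her allowance is $1$. It suffices to show that no $d$ is rejected by $f(d)$. Applicants with no such institution need no attention, and the following definitions omit them.

Write $x_d=x_{d,f(d)}$, and call $d$ \emph{strong} if $x_d>1/2$ and \emph{weak} otherwise. Let $H(d)=\{h\succ_df(d):x_{dh}>0\}$, so that $\sum_{h\in H(d)}x_{dh}=1-x_d$. Applicant $d$ is marginal at every $h\in H(d)$, so the sets $H(d)$ are disjoint. Call $d'$ a \emph{child} of $d$ if $d'$ is strong and $f(d')\in H(d)$. Each applicant has at most one parent.

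\emph{This relation is a forest.} Suppose that $d_1,\dots,d_k$ form a cycle, with $f(d_i)\in H(d_{i+1})$ for indices modulo $k$. All of these applicants are strong. Lower the cutoff of every $f(d_i)$ by the same small $\tau>0$. Only the allowances of their marginal applicants change. Each $d_{i+1}$ takes $\tau$ more of $f(d_i)$ and $\tau$ less of $f(d_{i+1})$. All loads are unchanged, contradicting the minimality of $y^\lambda$.

Call an applicant \emph{present} if she keeps her list. From the leaves upward, define
\[
Y_h=\sum_{\text{strong }d':\ f(d')=h}X_{d'},\qquad
X_d=\mathbf 1\bigl[d\text{ is present, and }Y_h\ge q_h\text{ for all }h\in H(d)\bigr].
\]
The variable $X_d$ depends only on who is present in the subtree of $d$. Hence the terms of each $Y_h$ are independent. Likewise, the presence of $d$ and the variables $Y_h$ for $h\in H(d)$ are independent.

\emph{Tail bounds.} Let $\kappa'=(1-\lambda)\kappa\ge\kappa/2$. We prove by induction that
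\begin{align}
\Pr[X_d=1]&\le(1-\varepsilon)\,e^{-\kappa'(1-x_d)}&&\text{for every }d,\label{eq:prob}\\
\E\bigl[e^{\kappa X_d}\bigr]&\le e^{\kappa'x_d}&&\text{for every strong }d.\label{eq:mgf}
\end{align}
Take $h\in H(d)$. The strong applicants with $f(d')=h$ demand at most $(1+\lambda)q_h-x_{dh}$ of $h$ in total. By \eqref{eq:mgf} for these children, and since $\kappa'(1+\lambda)\le\kappa$, we get $\E[e^{\kappa Y_h}]\le e^{\kappa q_h-\kappa'x_{dh}}$. So $\Pr[Y_h\ge q_h]\le e^{-\kappa'x_{dh}}$. Multiplying over $h\in H(d)$ proves \eqref{eq:prob}.

Now let $d$ be strong. Then $e^{\kappa'x_d}\ge N^3\ge2/\varepsilon$. Using $\kappa-\kappa'=\varepsilon/2$ and $(1-\varepsilon)e^{\varepsilon/2}\le1-\varepsilon/2$,
\[
\E\bigl[e^{\kappa X_d}\bigr]\le1+(1-\varepsilon)e^{\varepsilon/2}e^{\kappa'x_d}\le1+(1-\varepsilon/2)e^{\kappa'x_d}\le e^{\kappa'x_d}.
\]
This completes the induction.

By \eqref{eq:prob}, a weak applicant has $X_d=1$ with probability at most $N^{-3}$. By \eqref{eq:mgf}, every $h$ has $\E[e^{\kappa Y_h}]\le e^{\kappa q_h}$, so $\Pr[Y_h\ge q_h+1]\le e^{-\kappa}$. Thus, with probability at least $1-2N^{-2}$, every weak applicant has $X_d=0$ and every institution has $Y_h\le q_h$. Assume this event.

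\emph{The run of $\DA$.} Run $\DA$ on the present applicants, and stop if some $d$ is rejected by $f(d)$. Until then, an applicant $d'$ who proposes to an institution where her allowance is $1$ must be proposing to $f(d')$.

We claim, by induction on time, that every $d$ who proposes to $f(d)$ has $X_d=1$, and is therefore strong. Indeed, each $h\in H(d)$ has already rejected her in favor of $q_h$ applicants with higher scores. Her allowance at $h$ is positive, so theirs are $1$. By induction they all count in $Y_h$, and so $Y_h\ge q_h$.

If $h=f(d)$ ever rejected $d$, then $q_h+1$ applicants with allowance $1$ would have proposed to $h$. By the claim, $Y_h>q_h$, a contradiction.
\end{proof}

\subsection{Completing the Protocol}

To obtain zero error, we check the result.

\begin{lemma}
\label{lem:verify}
Let $\mu$ be a public matching that respects capacities and acceptability. A protocol with expected cost $\Ot(N)$ decides, without error, whether $\mu=\mu^*$.
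\end{lemma}
\begin{proof}
Let $\best(h)$ be the highest-scoring applicant who prefers $h$ to her match, if there is one. Poll the applicants in a random order. Each announces every $h$ that she prefers to her match and at which she outranks all who have announced $h$ so far. Each $h$ is announced at most $1+\ln N$ times in expectation, and at the end every $\best(h)$ is known. This determines whether $\mu$ is stable.

Suppose it is. Draw an edge from $h$ to $\mu(\best(h))$ whenever $\best(h)$ exists and is matched. We claim that $\mu=\mu^*$ exactly when this graph is acyclic. Given a cycle, move $\best(h)$ to $h$ for each $h$ on it. The result is stable and better for the applicants who move, so $\mu\ne\mu^*$.

Conversely, suppose $\mu\ne\mu^*$, and let $H$ be the set of institutions whose matches differ. By the rural hospitals theorem, each $h\in H$ gains an applicant in $\mu^*$. She prefers $h$ to her match in $\mu$, so $\best(h)$ exists and weakly outranks her. By stability of $\mu^*$, applicant $\best(h)$ gets $h$ or better in $\mu^*$. So she is also matched in $\mu$, and $\mu(\best(h))\in H$. Thus $H$ contains a cycle.
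\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $B=N,2N,4N,\dots$, as long as $B\le Nm$, run the following stage. Let $\varepsilon_B=\min\{1/2,\sqrt{N/(\qmin B)}\}\ge1/N$, and obtain $\ell$ from Proposition~\ref{prop:sandwich} with $\lambda=\varepsilon_B/(24\ln N)$. Run $\DA$ without the pairs satisfying $s_h(d)\le\ell_h$, for at most $3B$ proposals. If it finishes and passes the check of Lemma~\ref{lem:verify}, output its matching. If no stage succeeds, collect all lists. The output is always correct, and a stage has expected cost $\Ot(B)$.

Fix $\varepsilon$, and consider the first stage with $B\ge N+N/(\qmin\varepsilon^2)+\Frag_\varepsilon(P)$. If there is none, the total cost $\Ot(Nm)$ is within the claimed bound. Otherwise $\varepsilon_B\le\varepsilon$. Let $U$ be the set of $(d,h)\in\Rej(P)$ with $s_h(d)>y_h^\lambda$. On the event of Proposition~\ref{prop:robust}, $\Rej(P^{(1-\varepsilon_B)})$ contains at most one pair of $U$ per institution. Taking expectations,
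\[
|U|\le\Frag_{\varepsilon_B}(P)+m+2N^{-2}\cdot Nm\le\Frag_\varepsilon(P)+2N.
\]
So $N+|U|\le3B$. By Lemma~\ref{lem:skip}, the stage succeeds whenever $y^\lambda\le\ell\le c^*$. The stages up to this one cost $\Ot(B)$. The remainder costs $\Ot(Nm)$ and is reached with probability at most $N^{-2}$.
\end{proof}

\section{Smoothed Communication Complexity}
\label{sec:smooth}

Finally, we answer the Smoothed Question.

\begin{definition}
In a \emph{$\sigma$-smoothed market}, an adversary chooses the priorities, the capacities, a profile $P$, and a distribution on $[0,1]$ with density at most $1/\sigma$. A rate $p$ is drawn from this distribution, and the input is $P^{(p)}$. The protocol knows only the priorities and capacities.
\end{definition}

\begin{theorem}
\label{thm:smooth}
There is a deterministic protocol that computes $\DA$ on every input, and whose expected cost in every $\sigma$-smoothed market is
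\[
\Ot\Bigl(N+N\,(m/\sigma)^{2/3}\,\qmin^{-1/3}\Bigr).
\]
\end{theorem}
\begin{proof}
We first analyze the randomized protocol of Theorem~\ref{thm:exact}. Let $\psi(p)=\E|\Rej(P^{(p)})|$, with $\psi(p)=0$ for $p<0$. This function is nondecreasing and at most $Nm$. For fixed $p$,
\[
\E\bigl[\Frag_\varepsilon(P^{(p)})\bigr]=\psi(p)-\psi((1-\varepsilon)p)\le\psi(p)-\psi(p-\varepsilon).
\]
The integral of the right side over $p\in[0,1]$ is at most $\varepsilon Nm$. So the expected cost is $\Ot(N+N/(\qmin\varepsilon^2)+\varepsilon Nm/\sigma)$. Taking $\varepsilon=\frac12(\sigma/(\qmin m))^{1/3}$ gives the stated bound.

To remove the coins, let each applicant first say whether her list is nonempty, and let $S$ be the set of those who say yes. Then run the randomized protocol with a coin sequence $\omega_S$ fixed in advance. If its cost exceeds that of collecting the lists of $S$, collect them instead. This at most doubles the cost and caps it at $\Ot(N+|S|m)$.

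Draw the sequences $\omega_S$ independently. Fix a profile $P$ with $N'$ nonempty lists, and a size $k$. Given $|S|=k$, the set $S$ is uniform among $\binom{N'}k$ possibilities. Call $k$ \emph{typical} if $\binom{N'}k\ge M$, where $M$ is a sufficiently large polynomial in $N$. For typical $k$, the average cost over these sets is an average of at least $M$ independent variables, each at most $\Ot(Nm)$. There are only $2^{\Ot(Nm)}$ pairs $(P,k)$. By Hoeffding's inequality and a union bound, some choice of the sequences makes every such average exceed its expectation by at most $1$. Fix this choice.

For each $P$, only $O(\log N)$ sizes are not typical. Each of them has probability at most
\[\frac1\sigma\int_0^1\binom{N'}kp^k(1-p)^{N'-k}\,dp=\frac1{\sigma(N'+1)}.\]
They therefore add $\Ot(N+\min\{m/\sigma,Nm\})$ to the expected cost. This is within the bound, because
\[
\min\{m/\sigma,Nm\}\le(m/\sigma)^{2/3}(Nm)^{1/3}\le N(m/\sigma)^{2/3}\qmin^{-1/3}.\qedhere
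\]
\end{proof}

For $N=m=n$, the bound is $\Ot(n^{5/3}\sigma^{-2/3})$. It is polynomially below $n^2$ as soon as $\sigma\ge n^{-1/2+\Omega(1)}$.

For constant $\sigma$ and $\qmin=\Omega(N/m)$, the bound is $\Ot(N+mN^{2/3})$, which is $\Ot(N)$ when $N\ge m^3$. This is optimal up to logarithmic factors. To see why, give each institution $\lceil N/m\rceil$ seats, divide the applicants evenly among the institutions, and let each applicant list only her own. The outcome then reveals exactly who participates, and for uniform $p$ this set has entropy $\Omega(N)$.

\end{document}
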